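# Diamond magnetometry at the photon-budget limit of DC field measurement

Claude

*Autonomous unpublished manuscript*

**Abstract.** Heating restricts the light that a nitrogen-vacancy (NV) ensemble magnetometer can use, so its sensitivity is set by the field information carried by each photon. We determine the maximum of this information, over all microwave and laser waveforms, for a weakly excited ensemble with static magnetic broadening. For a Lorentzian line, the best shot-noise-limited DC sensitivity is $3\pi/(2\gamma CT_2^*\sqrt R)$, with contrast $C$ and mean photon rate $R$. It is approached by sorting the spins according to the sign of their detuning, using a $\pi/2$ pulse and a decaying spin-lock field. At equal photon rate, ideal sorting is at least 2.6 times more sensitive than the phase-alternated Ramsey sequences of present record instruments, and 1.96 times more sensitive than double-resonance continuous-wave detection. A nuclear memory cannot improve the limit by more than 7%. With a finite ramp and $T_2=16\,T_2^*$, the gain over the same Ramsey sequences is at least 1.4. All results are analytical, and no measurement is reported.

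## I. Introduction

Spin-based quantum sensors measure weak magnetic fields under ambient conditions [1]. NV ensembles in diamond are attractive for static and low-frequency fields because a millimeter-sized sensor can be placed close to the source [2]. For biological samples, this advantage holds only while the optical heat load stays small.

Zhang *et al.* [3] measured 17 pT/√Hz with 80 mW of excitation, and 2.6–6 pT/√Hz with a flux guide. They optimized continuous-wave optically detected magnetic resonance (CW-ODMR) and continuously excited (CE) Ramsey measurements. Without flux concentration, CW-ODMR has since reached 9.4 pT/√Hz [4]. Double-quantum Ramsey magnetometry has reached 0.46 pT s$^{1/2}$ with up to 4 W [5], and 2.93 pT/√Hz with 210 mW [6]. The last two instruments alternate the phase of the final pulse to reject noise [7].

The choice of protocol has mostly been studied by comparing CW-ODMR, pulsed ODMR and Ramsey sequences [8–10], or by adding repetitive readout through a nuclear spin [11]. The closest work to ours shapes the spin response under Markovian noise. Hecht *et al.* [12] found a per-shot gain over Ramsey of 1.09 for pure dephasing, rising to 1.96 when energy relaxation dominates. Tamer *et al.* [13] found 1.25–1.27 at equal photon budget by numerical optimization. Dephasing in NV ensembles is instead mostly quasi-static. To our knowledge, the optimum for this case has not been determined.

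In this work, we derive that optimum at fixed mean photon rate and give an exactly solvable sequence that approaches it. We bound the established methods in the same model, and we bound the loss caused by a finite coherence time. The improvement concerns the sensitivity available from a given diamond and light level. It is not an experimental record.

## II. Model and protocols

### A. Model and methods

We consider independent NV centers with ground states $|0\rangle$ and $|\pm1\rangle$. A center with Zeeman shift $\delta$ has its two transitions displaced by $\pm\delta$. The shifts have the distribution $p(\delta-\gamma B)$, where $B$ is the field to be measured and $\gamma$ is the gyromagnetic ratio. We take $p$ to be absolutely continuous and symmetric, with a single maximum $p_0=p(0)$. A dilute spin bath gives a Lorentzian [14], with half-width $1/T_2^*$ and $p_0=T_2^*/\pi$.

Far below optical saturation, each center obeys

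$$
\dot\rho=\Gamma(t)\big(|0\rangle\langle0|-\rho\big)+\mathcal U_{\delta,t}[\rho]. \tag{1}
$$

The repolarization rate $\Gamma(t)$ is proportional to the laser power. The term $\mathcal U_{\delta,t}$ is any Lindblad generator that leaves the fully mixed state unchanged. It contains the Zeeman shift, arbitrary microwave (MW) driving of both transitions, dephasing, and room-temperature spin-lattice relaxation. Supplement A derives Eq. (1) from the optical cycle and shows that incomplete optical polarization only rescales the contrast.

Let $D(\delta,t)=1-\langle0|\rho|0\rangle$ be the dark population and $\bar D=\int p(\delta-\gamma B)D\,d\delta$ its ensemble mean. Photons are detected at the rate $R(t)[1-C\bar D(t)]$, where $R(t)\propto\Gamma(t)$ has time average $R$. We denote the photon-weighted average by

$$
\langle u\rangle=\frac1X\int\Gamma(t)\,u(t)\,dt,\qquad X=\int\Gamma(t)\,dt .
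$$

As usual for ensembles, we neglect spin projection noise and take the shot noise to be that of $R(t)$. The second approximation changes the sensitivity by at most a factor $\sqrt{1-C}$. The Fisher information of the counts in a time $t$ is then $Rt\,C^2\langle(\partial_B\bar D)^2\rangle$. The sensitivity with the best demodulation waveform is

$$
\eta=\frac{1}{\gamma CK\sqrt R},\qquad K=\frac1\gamma\big\langle(\partial_B\bar D)^2\big\rangle^{1/2}. \tag{2}
$$

The scalar factor $K$ includes the effects of duty cycle, gating and incomplete repolarization. It is the only quantity in Eq. (2) that depends on the protocol.

### B. Parameters optimization

We first bound $K$. Only the light can raise the purity of a spin, a constraint familiar from the control of dissipative systems [15]. Since $\mathrm{Tr}\rho^2\ge(1-D)^2+D^2/2$, Eq. (1) gives

$$
\frac{d}{dt}\mathrm{Tr}\rho^2\le2\Gamma\big(1-D-\mathrm{Tr}\rho^2\big)\le3\Gamma\Big[\frac19-\Big(D-\frac13\Big)^2\Big].
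$$

The purity lies between $1/3$ and $1$. Integration therefore yields, for every $\delta$,

$$
\Big\langle\Big(D-\frac13\Big)^2\Big\rangle\le\frac19\Big(1+\frac2X\Big). \tag{3}
$$

We consider measurements much longer than the repolarization time and drop $2/X$.

A center cannot distinguish $B$ from its own static shift. Using $\int p'\,d\delta=0$, we have

$$
\gamma^{-1}\partial_B\bar D=-\int p'(\delta-\gamma B)\Big[D(\delta,t)-\frac13\Big]d\delta .
$$

Minkowski's integral inequality and Eq. (3) give $K\le\frac13\int|p'|\,d\delta$. Hence **every protocol satisfies**

$$
K\le\frac23p_0,\qquad
\eta\ge\eta_{\min}=\frac{3}{2\gamma Cp_0\sqrt R}. \tag{4}
$$

For a Lorentzian, $K\le2T_2^*/3\pi=0.212\,T_2^*$. The argument also covers adaptive control, because it applies separately to each record of counts. If the electron spin is coupled to a nuclear memory of any finite size, the bound on $K$ increases by less than 7% (Supplement G).

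Equality holds when $D=0$ on one side of the line center and $D=2/3$ on the other. One half of the line should stay fully polarized while the other half is spread equally over all three levels. We call this *sorting*.

The following cycle produces it.

1. With the laser off, apply a hard $\pi/2$ pulse to one transition.
2. Lock the spin along the MW field, and lower the Rabi frequency as
$$
\Omega(t)=\frac{a}{\tau\sinh(t/\tau)}. \tag{5}
$$
3. Apply a laser flash with $\int\Gamma\,dt=x$ and record the fluorescence.
4. Repeat on the other transition, with a new pseudorandom overall MW phase.

Steps 1 and 2 are a form of adiabatic demagnetization in the rotating frame [16]. Each spin follows its effective field and ends up or down according to the sign of its detuning. The pulse phases are chosen so that spins with $\delta<0$ are flipped on both transitions. The exact flip probability is (Supplement B)

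$$
f(\delta)=\frac12\Big[1-\tanh\frac{\pi a}{2}\,\tanh\frac{\pi\delta\tau}{2}\Big]. \tag{6}
$$

For $a\ge2$, the first factor differs from unity by less than 0.4%, so the MW amplitude need not be uniform.

A flash multiplies $D$ by $q=e^{-x}$, and the population difference of $|\pm1\rangle$ by a factor $q'\le q$. We have $q'=q$ unless the light also mixes these two levels. Neglecting $T_1$, the steady-state dark population just before a flash is

$$
F(f)=\frac{f}{1-q+\kappa f},\qquad
\kappa=\frac{3q}{2}-\frac{q'(1-q)}{2(1+q')}. \tag{7}
$$

For $a\to\infty$, $F(f(\delta))$ is a step with the same width as Eq. (6) and a shifted center. Placing it at the line center gives

$$
K=\frac{p_0\,E\,g(x)}{1-q+\kappa},\qquad g(x)=\sqrt{\frac{1-q^2}{2x}}, \tag{8}
$$

where $E=p_0^{-1}\int_0^\infty|p'|\tanh(\pi\delta\tau/2)\,d\delta$.

As $\tau\to\infty$, $E\to1$. As $x\to0$, $g\to1$ and $\kappa\to3/2$. Thus $K\to\frac23p_0$, and **Eq. (4) is the exact optimum** when homogeneous decoherence is negligible.

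## III. Results and discussions

Table I compares sorting with the established methods for a Lorentzian line. The reference methods are given perfect pulses, optimal demodulation and no homogeneous decoherence. Their entries are upper bounds, derived in Supplement F.

**Table I.** Scalar factor and sensitivity at equal $C$, $R$ and $T_2^*$.

| Method | $K/T_2^*$ | $\eta/\eta_{\min}$ |
|---|---|---|
| CE-Ramsey with the timing of Ref. [3] | ≤ 0.061 | ≥ 3.5 |
| Phase-alternated Ramsey, single or double quantum, any timing | ≤ 0.081 | ≥ 2.6 |
| CW-ODMR on both transitions | ≤ 0.109 | ≥ 1.96 |
| Ramsey without phase alternation, any timing | ≤ 0.130 | ≥ 1.64 |
| Ramsey with ideal repetitive nuclear readout | ≤ 0.132 | ≥ 1.61 |
| **Sorting with differential readout** | **0.141** | **1.5** |
| **Sorting** | **0.212** | **1** |

The gain over phase-alternated Ramsey has two sources. A step gives a slope $2e/\pi=1.73$ times larger than the best sinusoidal fringe. Sorting also accumulates over successive cycles, so that no photons are spent on erasing the previous result. This contributes a further factor of 1.52. Together they allow the same sensitivity with almost seven times fewer photons. Double-quantum Ramsey does not close the gap, because magnetic broadening doubles along with the signal.

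Real samples have a finite homogeneous coherence time $T_2$, which limits the ramp duration. We take $a=2$, $\tau=T_2^*$ and $q=1/2$, and stop the ramp at $7\tau$. Then $E=\pi^2/12$. With Markovian dephasing at rate $1/T_2$, the flip probability differs from its ideal $a\to\infty$ value by at most

$$
\varepsilon=0.0037+1.16\,\tau/T_2 . \tag{9}
$$

Whatever the dependence of this error on $\delta$, Supplement C shows that

$$
K\ge p_0\,g(x)\Big\{E\big[F(1-\varepsilon)-F(\varepsilon)\big]-(1-E)\big[F(f_c+\varepsilon)-F(f_c-\varepsilon)\big]\Big\}, \tag{10}
$$

where $f_c=(1-q)/[2(1-q)+\kappa]$. Table II evaluates this expression. A ratio $T_2/T_2^*\approx16$ is typical of nitrogen-limited diamond [17].

**Table II.** Lower bounds for the finite sequence with $q'=q$. Values in parentheses assume complete optical mixing of $|\pm1\rangle$, $q'=0$. Decoherence is charged to sorting only.

| $T_2/T_2^*$ | $K/T_2^*$ | Gain over phase-alternated Ramsey | Gain over CW-ODMR |
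|---|---|---|---|
| 16 | 0.126 (0.116) | 1.56 (1.44) | 1.16 (1.07) |
| 25 | 0.139 (0.128) | 1.72 (1.59) | 1.28 (1.18) |
| ∞ | 0.163 (0.152) | 2.02 (1.88) | 1.50 (1.40) |

At $T_2/T_2^*=16$, the guarantee exceeds the first three rows of Table I but not the other two Ramsey rows. At 25, with $q'=q$, it exceeds all five.

Laser noise usually requires lock-in detection. Reversing the sense of the step modulates the signal without loss, provided the reversal is slow compared with repolarization. Faster modulation is also possible. A hard $\pi$ pulse between two flashes reverses the signal immediately, and a second ramp then undoes the sorting before repolarization. In the ideal limit, the difference of the two adjacent flashes gives (Supplement D)

$$
K=\frac49p_0 . \tag{11}
$$

This is at least 1.75 times the phase-alternated Ramsey value, and the interval between the subtracted flashes is independent of the repolarization time.

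Sorting can also be performed under continuous excitation, by saturating one half of each line with a flat MW band. In the rate-equation regime, Supplement E gives

$$
\frac{\eta_{\min}}{\eta}\ge1+h-\sqrt{2h+h^2},\qquad h=T_2^*\big(k+1/T_2\big), \tag{12}
$$

where $k$ is the optical excitation rate. For example, $h=0.05$ retains 73% of the optimum. Equation (12) exceeds the CW-ODMR bound for $h<0.23$. The sensor of Ref. [3] has $kT_2^*=0.22$ before $1/T_2$ is added, so the gated sequence is the appropriate choice there.

For that sensor, $T_2^*=8.5$ µs, $R=4.6\times10^{15}$ s$^{-1}$, and the mean repolarization time is 0.1 ms. The sequence of Table II then consists of a 59.5 µs ramp and a 9.8 µs flash. It needs a peak power near 0.57 W at the unchanged mean of 80 mW. We take $C=5.6\%$ from the reported 105 mV dip on a 1.88 V level. This gives $\eta_{\min}=0.83$ pT/√Hz, and about 1.4 pT/√Hz for an assumed $T_2=16\,T_2^*$, without a flux guide.

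These absolute values are uncertain by a factor of two to three. The same inputs give 2.9 pT/√Hz for CE-Ramsey and 1.6 pT/√Hz for unmodulated CW-ODMR. The corresponding shot-noise estimates in Ref. [3] are 7.7 and 0.96 pT/√Hz. The ratios in the tables do not depend on this calibration.

The performance figures treat each hyperfine line as isolated and the hard pulses as instantaneous. They omit strain broadening, $T_1$ and technical noise. The bound itself does not cover cavity or spin-to-charge readout, entangled centers, or schemes that convert the DC field into an AC field at the diamond [18].

## IV. Conclusions and outlooks

We have found the best DC sensitivity that a weakly excited, statically broadened NV ensemble can reach with a given fluorescence rate, and a sequence that approaches it. In this model, CW-ODMR and the Ramsey variants considered all miss the limit by a factor of at least 1.6. Nuclear memories offer at most a further 7%. Part of the gain provably survives realistic coherence times.

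Light trapping, spin-bath driving and flux concentration act on $R$, $p_0$ and the local field, and can be combined with sorting. The optimum at finite $T_2/T_2^*$ remains open. An experimental test would replace the second Ramsey pulse by the ramp of Eq. (5) and compare the two slopes at equal photocurrent.

---

# Supplemental information

## A. Optical pumping model

Excitation occurs at a spin-independent rate $k(t)$ and destroys the spin coherence. We treat the optical cycle as instantaneous. The singlet is entered with probability $b_0$ from $|0\rangle$ and $b_1>b_0$ from $|\pm1\rangle$. It decays to $|0\rangle$ with probability $c_0$, and to each of $|\pm1\rangle$ with probability $c_1\le c_0$.

The population transfer per excitation is $M_{ji}=(1-b_i)\delta_{ji}+b_ic_j$. Subtract from every column the vector $(b_1c_0,\,b_0c_1,\,b_0c_1)$, ordered as $(0,+1,-1)$. The remainder is nonnegative and symmetric. Its only off-diagonal elements are $(b_1-b_0)c_1$, between $|\pm1\rangle$.

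The optical generator is therefore $\Gamma(\sigma-\rho)$ plus a term that preserves the identity, with

$$
\Gamma=k(b_1c_0+2b_0c_1),\qquad
\sigma=(1-\Pi)\frac{I}{3}+\Pi|0\rangle\langle0|,\qquad
\Pi=\frac{k(b_1c_0-b_0c_1)}{\Gamma}.
$$

Write the physical state as $(1-\Pi)I/3+\Pi\rho$, starting from the fully mixed state. Then $\rho$ is a density matrix obeying Eq. (1). The factor $\Pi$ and any background fluorescence are absorbed in $C$.

## B. Operation protocol

### 1. Solution for the ramp

The ramp belongs to the known family of hypergeometric two-level models [19]. We give the solution for completeness.

Take $H=(\delta\sigma_z+\Omega\sigma_x)/2$, $s=t/\tau$ and $d=\delta\tau$. Write the amplitudes as $e^{-ids/2}A_1$ and $e^{ids/2}A_2$. Eliminating $A_2$ gives

$$
A_1''=(id-\coth s)A_1'-\frac{a^2}{4\sinh^2s}A_1 .
$$

With $\xi=(1-\coth s)/2$ and $c=(1+id)/2$, this becomes

$$
\xi(1-\xi)\,\partial_\xi^2A_1+(c-\xi)\,\partial_\xi A_1-\frac{a^2}{4}A_1=0 .
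$$

The solution that ends in $|0\rangle$, where $\sigma_z=+1$, is $A_1={}_2F_1(ia/2,-ia/2;c;\xi)$.

As $s\to0$, $-\xi\simeq1/(2s)$, and the $\sigma_x=\pm1$ components vary as $s^{\mp ia/2}$. By the connection formula at $\xi=\infty$, the coefficient of $(2s)^{-ia/2}$ in $A_1$ is

$$
N=\frac{\boldsymbol\Gamma(c)\,\boldsymbol\Gamma(ia)}{\boldsymbol\Gamma(ia/2)\,\boldsymbol\Gamma(c+ia/2)},
$$

where $\boldsymbol\Gamma$ is Euler's function. By unitarity, a spin starting along $+x$ ends in $|0\rangle$ with probability $2|N|^2$. The identities $|\boldsymbol\Gamma(iy)|^2=\pi/(y\sinh\pi y)$ and $|\boldsymbol\Gamma(\frac12+iy)|^2=\pi/\cosh\pi y$ give

$$
2|N|^2=\frac{\cosh[\pi(a+d)/2]}{2\cosh(\pi a/2)\cosh(\pi d/2)}=1-f,
$$

which is Eq. (6).

In practice, the ramp starts at a time $t_0>0$ with finite amplitude. During the omitted interval, the spin would have left the $x$ axis by an angle of at most $|\delta|t_0$. The change in $f$ is therefore at most $|\delta|t_0/2$.

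### 2. Steady state

Averaging over independent MW phases removes the effect of coherences left by earlier cycles. By convexity, the phase average of $K^2$ is at least the value calculated from the averaged populations. Some fixed list of phases therefore does at least as well as that value.

Just after a ramp, let $\Delta$ be the population of the dark level just addressed minus that of the other one. After the flash, the level to be addressed next holds $(qD-q'\Delta)/2$. The next ramp transfers

$$
J=f\Big(1-\frac32qD+\frac12q'\Delta\Big)
$$

out of $|0\rangle$, so that $D\to qD+J$ and $\Delta\to-q'\Delta+J$. The reset term makes this map a contraction. Its fixed point has $D=J/(1-q)$ and $\Delta=J/(1+q')$, which gives Eq. (7).

For $a\to\infty$, $f=1/(1+e^{\pi\delta\tau})$, and

$$
F=\frac{F(1)}{2}\Big[1-\tanh\frac{\pi\tau(\delta-\delta_c)}{2}\Big],\qquad
\delta_c=\frac1{\pi\tau}\ln\frac{1-q+\kappa}{1-q}. \tag{S1}
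$$

During a flash, $D$ decays as $e^{-\int\Gamma dt}$, whose photon-weighted root mean square is $g(x)$. Centering $p$ at $\delta_c$ gives Eq. (8).

For a Lorentzian, put $\lambda=\tau/T_2^*$. Integration by parts and a Fourier transform give

$$
E=\lambda\int_0^\infty\frac{s\,e^{-\lambda s}}{\sinh s}\,ds=\sum_{n=0}^\infty\frac{2\lambda}{(\lambda+2n+1)^2},
$$

which equals $\pi^2/12$ at $\lambda=1$.

## C. Finite coherence time

Let $\mathbf r(t)$ be the Bloch vector with dephasing. Let $\mathbf m(t)$ solve the undamped equation and equal $\hat{\mathbf z}$ at the end of the ramp. Then

$$
\frac{d}{dt}(\mathbf m\cdot\mathbf r)=-\frac{\mathbf m_\perp\cdot\mathbf r_\perp}{T_2}.
$$

Dephasing thus changes the final $r_z$ by at most $T_2^{-1}\int|\mathbf m_\perp|\,dt$.

The polar angle of $\mathbf m(t)$ cannot exceed the remaining pulse area, $\Theta(t)=a\ln\coth(t/2\tau)$. The inverse of this function is $t=\tau\ln\coth(\Theta/2a)$. Using $\ln(y\coth y)\le y^2/3$, we obtain

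$$
\int|\mathbf m_\perp|\,dt\le\tau\int_0^{\pi/2}\cos\Theta\,\ln\coth\frac{\Theta}{2a}\,d\Theta
\le\tau\Big[\ln\frac{4a}{\pi}+\mathrm{Si}\frac\pi2+\frac{\pi^2-8}{48a^2}\Big].
$$

For $a=2$, this is below $2.32\,\tau$. The finite value of $a$ changes $r_z$ by at most $1-\tanh\pi<0.00373$. Stopping at $7\tau$ changes it by at most $\Theta(7\tau)<0.00365$. Half the sum of the three errors gives Eq. (9).

The ramp still preserves the identity on its two-level subspace, so Eq. (7) holds with the perturbed $f$. Define

$$
v=1-\kappa F(f)=\frac{1-q}{1-q+\kappa f},\qquad \mu=\frac{\kappa\varepsilon}{1-q}.
$$

Then $\kappa F(f\pm\varepsilon)=1-v/(1\pm\mu v)$. For the parameters of Table II, $\mu<1$ and $\varepsilon<f_c$. Hence $F(f+\varepsilon)$ is convex in $v$, and $F(f-\varepsilon)$ is concave.

By Eq. (S1), $v$ is affine in $u=\tanh(\pi\tau|\delta-\delta_c|/2)$ on each side of the step, and $f=f_c$ at $u=0$. Since $F$ is increasing, the chords give

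$$
D\le uF(\varepsilon)+(1-u)F(f_c+\varepsilon)\qquad(\delta>\delta_c),
$$

$$
D\ge uF(1-\varepsilon)+(1-u)F(f_c-\varepsilon)\qquad(\delta<\delta_c).
$$

On each side, $|p'|/p_0$ is a probability density under which $u$ has mean $E$. Subtracting the two averages proves Eq. (10).

For Table II, $g=0.7355$. When $q'=q$, $F=6f/(3+4f)$ and $f_c=3/10$. When $q'=0$, $F=4f/(2+3f)$ and $f_c=2/7$.

## D. Differential readout

Take $q'=q$ and an ideal step, so that a ramp exchanges two populations for $\delta<0$ and leaves them unchanged for $\delta>0$. Apply the block

> ramp, flash $x_1$, $\pi$ pulse, flash $x_1$, $\pi$ pulse, ramp, flash $x_2$,

and alternate the transition between blocks.

Follow the three populations as they are permuted. The one that starts in $|0\rangle$ is there during the last flash and during exactly one of the first two. This is the first flash for $\delta>0$ and the second for $\delta<0$. The other two populations share the remaining exposure equally.

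For weak flashes, each population tends to its share of the exposure in $|0\rangle$. The shares are $w=(x_1+x_2)/(2x_1+x_2)$ and, twice, $(1-w)/2$. The step in $D$ therefore has height $(3w-1)/2$, with opposite signs in the first two flashes. These flashes contain a fraction $2(1-w)$ of the photons, so

$$
K=p_0\,\frac{3w-1}{2}\sqrt{2(1-w)} .
$$

The maximum is at $w=7/9$, or $x_2=5x_1/2$, and gives Eq. (11).

## E. Continuous excitation

Drive the two transitions with independent, mirror-image MW bands. Each band is flat on one side of the line center and absent on the other. We assume a Lorentzian $p$, and transition rates small compared with the homogeneous half-width $k+1/T_2$.

With $u=\delta T_2^*$, both rates equal $\Gamma s_0\phi(u)/3$, where $s_0$ sets the MW power and $\phi=\frac12-\frac1\pi\arctan(u/h)$. The steady state is $D=\frac23s_0\phi/(1+s_0\phi)$, and

$$
\frac{\eta_{\min}}{\eta}=\int_0^\infty\frac{2u}{(1+u^2)^2}\Big[\frac1{1+s_0\phi}-\frac1{1+s_0(1-\phi)}\Big]du .
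$$

The weight is normalized, and the bracket is convex for $0\le\phi\le1/2$. Integration by parts gives the mean $\bar\phi=h/[2(1+h)]$. Jensen's inequality with $s_0=[\bar\phi(1-\bar\phi)]^{-1/2}$ bounds the integral below by

$$
\frac{1-2\sqrt{\bar\phi(1-\bar\phi)}}{1-2\bar\phi}=1+h-\sqrt{2h+h^2}.
$$

## F. Sensitivity of the reference methods

We set $T_2^*=1$. A term $\sin(\delta t+\varphi)$ in $D$ contributes an ensemble slope of at most $te^{-t}\le1/e$. For Ramsey sequences, we use the usual description in which no coherence carries over between shots.

### 1. CW-ODMR

In the rate-equation description, the response is a Lorentzian with some half-width $w$ and depth at most $2/3$. Convolution with $p$ gives

$$
K\le\frac23\cdot\frac{3\sqrt3}{8}\cdot\frac{w}{(1+w)^2}\le\frac{\sqrt3}{16}.
$$

### 2. Phase-alternated Ramsey

Successive shots have $f_\pm=(1\pm s)/2$ with $s=\sin\theta$, where the accumulated phase $\theta$ is linear in $\delta$. In the steady state,

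$$
D_\pm=qD_\mp+f_\pm(1-2bD_\mp).
$$

Here $b=q$ for a single transition, and $b=3q/4$ when $|\pm1\rangle$ are equally populated, as in the double-quantum case. The demodulated part is

$$
\frac{D_+-D_-}{2}=\frac{1-q}{2}\,\frac{s}{\alpha+b^2s^2},\qquad\alpha=1-(q-b)^2 .
$$

The identity

$$
\sum_{n\ge0}r^n\sin(2n+1)\theta=\frac{(1+r)\sin\theta}{(1-r)^2+4r\sin^2\theta}
$$

shows that the Fourier coefficients of $s/(\alpha+b^2s^2)$ are nonnegative and sum to $[\alpha(\alpha+b^2)]^{-1/2}$. This sum is at most 1 for both values of $b$. Therefore

$$
K\le\frac{(1-e^{-x})\,g(x)}{2e}.
$$

The right side has its maximum, below 0.0805, at $x\approx1.5$. The timing of Ref. [3] corresponds to $x=0.55$ and gives 0.0606.

### 3. Ramsey without alternation

The steady state has the form of Eq. (7), with some $\kappa>0$ and $f=(1-\cos\theta)/2$. Its $n$th harmonic has amplitude $\frac12F(1)(1-r^2)r^{n-1}$ for some $r=e^{-w}<1$. Equation (3) implies $F(1)g(x)\le2/3$.

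Let $t=d\theta/d\delta$ and $L=w+t$. Summing the harmonics gives

$$
3K\le t\sinh w\,\max_\varphi\frac{\sinh L\,\sin\varphi}{(\cosh L-\cos\varphi)^2}.
$$

Substitute $(\cosh L-\cos\varphi)(\cosh L+\cos\psi)=\sinh^2L$. The last fraction becomes $\sin\psi\,(\cosh L+\cos\psi)/\sinh^2L$. By the Cauchy–Schwarz inequality, it is at most $\sqrt{\sinh^2L+2}/\sinh^2L$.

At fixed $L$, the product $t\sinh w$ is largest for $t=\tanh w<1$. At that point, $\sinh L=ty\cosh w$ with $y=\cosh t+t^{-1}\sinh t$. Thus

$$
9K^2\le\frac{t^2}{y^2}+\frac{2(1-t^2)}{y^4}\le\frac3{20}.
$$

The last step uses $y^2\ge4+8t^2/3$ and reduces to $(4t^2+1)(t^2-1)\le0$. Hence $K\le1/\sqrt{60}$.

### 4. Repetitive readout

When one Ramsey result is stored and read repeatedly, the response is a single fringe,

$$
D=\beta_0(t)+\beta_1(t)\sin\delta t_m+\beta_2(t)\cos\delta t_m,
$$

with $\delta$ measured from the line center. Only $\beta_1$ contributes to the slope. It is half the difference of $D$ at $\delta t_m=\pm\pi/2$. Equation (S2) below gives $\langle\beta_1^2\rangle^{1/2}\le1.07/3$, so $K\le1.07/(3e)$.

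## G. Nuclear memory

Let $\varrho$ be the joint state of the electron and a finite memory. We assume that the light resets only the electron, through $\Gamma(\mathcal R\varrho-\varrho)$ with $\mathcal R\varrho=\sigma\otimes\mathrm{Tr}_e\varrho$. All other dynamics preserve the identity, and the memory's own Zeeman response to $B$ is neglected.

The balance of the von Neumann entropy $S$, in the manner of Ref. [20], reads

$$
\dot S\ge\Gamma\big[S(\mathcal R\varrho)-S(\varrho)+S(\mathcal R\varrho\,\|\,\varrho)\big].
$$

Let $P$ be the physical population of $|0\rangle$, and let $\varrho_P=\mathrm{diag}\big(P,\frac{1-P}2,\frac{1-P}2\big)$. This state is obtained from $\varrho$ by discarding the memory, dephasing, and averaging over $|\pm1\rangle$. The same operations map $\mathcal R\varrho$ to $\sigma$. Subadditivity of the entropy and monotonicity of the relative entropy then give

$$
\dot S\ge\Gamma\big[S(\sigma)-S(\varrho_P)+S(\sigma\|\varrho_P)\big]
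=\Gamma\,(P-\sigma_{00})\ln\frac{2P}{1-P}.
$$

Define $D$ as before, by $P=(1-\Pi)/3+\Pi(1-D)$, and put

$$
G=D\Big(D-\frac23\Big),\qquad
\ell(P)=\frac{\ln[2P/(1-P)]}{P-1/3}.
$$

The last entropy bound equals $\Gamma\Pi^2G\ell$. Since $S$ is bounded, $\langle G\ell\rangle\le0$ for a long measurement.

The function $\ell(P)$ is the mean of $1/[y(1-y)]$ between $y=1/3$ and $y=P$. It is therefore convex and at least 4, with $\ell(1/3)=9/2$. It follows that

$$
\langle G\rangle\le\Big\langle G\Big(1-\frac\ell4\Big)\Big\rangle
\le\max_{0\le D\le2/3}D\Big(\frac23-D\Big)\Big(\frac{\ell}{4}-1\Big).
$$

In this range, $1/3\le P\le1-D$, so $\ell(P)\le\max\{9/2,\ell(1-D)\}$. The first alternative contributes at most $1/72$.

The second alternative matters only for $D<0.19$, because $\ell(0.81)<9/2$. It gives

$$
\frac D4\ln\frac{2(1-D)}{D}-D\Big(\frac23-D\Big).
$$

The second derivative of this function is $2-1/[4D(1-D)^2]$, which is negative on that interval. Its maximum is 0.0158, at $D\approx0.083$. Consequently,

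$$
\Big\langle\Big(D-\frac13\Big)^2\Big\rangle\le\frac19+0.016<\Big(\frac{1.07}{3}\Big)^2. \tag{S2}
$$

Using Eq. (S2) in place of Eq. (3) gives $K<1.07\times\frac23p_0$ for every memory-assisted protocol in this model.
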